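\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal Contextual Zooming under a Weaker Lipschitz Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contextual bandits with similarity information, an algorithm sees a context, picks an arm, and knows a distance on context-arm pairs that limits how expected payoffs can vary. \citet{S14} bounds regret in terms of the \emph{zooming numbers}, which measure the size of the set of near-optimal pairs. That work leaves a logarithmic gap between its upper and lower bounds, and asks whether its Lipschitz condition can be weakened.

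We close the gap and answer the question with one algorithm. Its regret bound is optimal up to an absolute constant, as a function of the zooming numbers and the time horizon $T$. For zooming dimension $d$ with multiplier $c$, the bound is $O(c^{1/(d+2)}\,T^{(d+1)/(d+2)})$. It has no logarithmic factor, holds in every similarity space, and requires no knowledge of $c$ or $d$. To our knowledge it is new even without contexts. We need the Lipschitz inequality only when one of the two pairs is optimal for its context. If only one side of that inequality is kept, the result survives in product spaces but fails by a polynomial factor in general.
\end{abstract}

\noindent{\bf Keywords:} contextual bandits, Lipschitz bandits, adaptive discretization, minimax regret.

\section{Introduction}

A bandit algorithm repeatedly chooses an arm and learns only the payoff of its own choice. In the contextual version each choice is preceded by side information, such as the page on which an ad will appear, and the best arm depends on this information. With many contexts and arms, the same pair may never be seen twice, so learning must rely on similarity between pairs. \citet{S14} gave a general model for this situation, and an algorithm whose regret depends only on the size of the near-optimal region. We determine the best possible form of this dependence, and show that much of the smoothness assumed there is unnecessary.

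\paragraph{Our model: similarity to optimal pairs.}
There are a set $X$ of contexts, a set $Y$ of arms, and a set $\mP\subset X\times Y$ of feasible pairs. The algorithm knows the time horizon $T$ and a metric $\D\le 1$ on $\mP$; distinct points are allowed to be at distance $0$. We call $(\mP,\D)$ the \emph{similarity space}. An arbitrary sequence of contexts $x_1,\dots,x_T$ is fixed in advance. In round $t$ the algorithm sees $x_t$, chooses a pair $p_t=(x_t,y_t)\in\mP$, and receives a payoff $\pi_t\in[0,1]$, drawn independently with unknown mean $\mu(p_t)$.

We assume that each context $x$ has an optimal pair $p^*(x)=(x,y^*(x))$, and fix one such pair. Write $\mu^*(x)=\mu(p^*(x))$ and $\Delta(x,y)=\mu^*(x)-\mu(x,y)$. The \emph{regret} is
\[ R(T)=\E\sum_{t=1}^T\Delta(p_t). \]
The usual assumption is the Lipschitz condition
\begin{equation}\label{eq:lip}
|\mu(p)-\mu(p')|\le\D(p,p')\qquad\text{for all }p,p'\in\mP.
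\end{equation}
We assume only the \emph{anchored} Lipschitz condition
\begin{equation}\label{eq:anch}
|\mu(p)-\mu^*(x)|\le\D(p,p^*(x))\qquad\text{for all }p\in\mP,\ x\in X.
\end{equation}
It never compares two suboptimal pairs. In particular, $\mu$ may be discontinuous at all of them.

\paragraph{Prior work: contextual zooming.}
A \emph{scale} is a number in $\{1,\frac12,\frac14,\dots\}$. The letters $r$ and $\eps$ always denote scales, also in sums and infima. The \emph{$r$-zooming number} $N_r$ is the largest size of a subset of
\[ \mP_{\mu,r}=\{p\in\mP:\ \Delta(p)\le 12r\} \]
whose points are at pairwise distance at least $r$. The main theorem of \citet{S14} says that under \eqref{eq:lip} the contextual zooming algorithm satisfies
\begin{equation}\label{eq:old}
R(T)\le O(1)\cdot\inf_{\eps}\Big(\eps T+\sum_{\eps\le r\le 1}\frac{N_r}{r}\,\log T\Big).
\end{equation}
If $N_r\le c\,r^{-d}$, optimizing over $\eps$ gives $O((c\log T)^{1/(d+2)}\,T^{(d+1)/(d+2)})$. The lower bound stated there is smaller than \eqref{eq:old} by a factor of $\log T$. The first open question of that paper is whether a similar guarantee holds under a meaningful relaxation of \eqref{eq:lip}.

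\paragraph{Our contributions.}
For a sequence $N=(N_r)$, define
\begin{equation}\label{eq:phi}
\Phi_N(T)=\inf_{\eps}\Big(\eps T+\sum_{\eps\le r\le 1/2}\frac{N_r}{r}\,\log_2\frac{2r}{\eps}\Big).
\end{equation}
Our main result is an algorithm with regret $O(\Phi_N(T))$ under the anchored condition \eqref{eq:anch}. The zooming numbers are exactly those in \eqref{eq:old}, and the hidden constant is absolute. The logarithm in \eqref{eq:phi} equals $1$ at the finest scale, which is why it disappears when $N_r\le c\,r^{-d}$.

Second, we prove a matching lower bound. For every sequence $n=(n_r)$ there is a family of fully Lipschitz instances on which our upper bound is $O(\Phi_n(T))$ and every algorithm has worst-case regret $\Omega(\Phi_n(T))$. So the logarithm that remains in \eqref{eq:phi} is necessary.

Third, we examine the one-sided version of \eqref{eq:anch}, which only bounds $\mu(p)$ from below. Without contexts, and in product spaces, it is equivalent to \eqref{eq:anch}. In general it is not. We prove a bound with $N_r/r^2$ in place of $N_r/r$, and give instances on which this loss cannot be avoided.

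\paragraph{Discussion.}
Without contexts, a zooming algorithm can sample the center of a ball again and again, so irregular payoffs elsewhere in the ball do no harm. With contexts it must use whichever points of the ball are offered. Under \eqref{eq:anch}, their means may fall over time while the average payoff of the ball stays misleadingly high. The known analysis bounds $\Delta(p_t)$ in every round by a multiple of the radius of the selected ball, and that argument is no longer available.

We replace it by accounting over many rounds. Balls bid for the right to play, and each has a limited credit with which to cover bids that turn out too high. New balls are created at random. The credit wasted on badly placed balls is then a small fraction of the regret, and can be absorbed. Finally, the algorithm can observe the total credit, and uses it to find the right $\eps$.

\paragraph{Map of the paper.}
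Sections~\ref{sec:related} and~\ref{sec:prelim} cover related work and preliminaries. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:apps} gives applications. Section~\ref{sec:one} treats the one-sided condition.

\section{Related work}\label{sec:related}

Adaptive discretization for bandits without contexts is due to \citet{KSU08} and \citet{BMSS11}. Both allow relaxed Lipschitz conditions, and \eqref{eq:anch} is the contextual form of the relaxation in the former \citep[see also][]{KSU19}. Their regret bounds contain logarithmic factors, as do recent ones such as that of \citet{F26}. \citet{PP26} prove integral bounds for context-free bandits on subsets of $[0,1]^d$, also under relaxed regularity. These carry a factor of $\log T$, but are polynomially smaller than zooming bounds when the set of maximizers is large. In that special case their result and ours are incomparable.

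\paragraph{Contextual and adversarial zooming.}
\citet{CK20} obtain zooming bounds for reinforcement learning, and recover the rate of \citet{S14} for contextual bandits. \citet{KLSZ19} study zooming against a given policy class, and \citet{PS21} treat adversarial payoffs without contexts. We know of no earlier result that removes the logarithm from \eqref{eq:old}, or that proves \eqref{eq:old} under \eqref{eq:anch}.

\paragraph{Bounds without $\log T$.}
For $k$ arms, the MOSS algorithm of \citet{AB09} has regret $O(\sqrt{kT})$. Running it on a uniform grid gives bounds without logarithms in terms of the dimension of the whole space \citep[see, e.g.,][]{H19}. \citet{PR13} obtain rates without $\log T$ for finitely many arms and i.i.d.\ Euclidean contexts under a margin condition. Neither approach gives a bound in terms of zooming numbers.

\paragraph{Techniques that we borrow.}
Active balls, their domains and the form of the selection rule come from \citet{S14}. Tying the confidence level to the accuracy, and bounding the expected shortfall of the optimal arm's index, come from \citet{AB09} and \citet{AO10}. Choosing actions by an auction among bidders of limited wealth appears in \citet{B99} and \citet{ODC23}. Our random activation rule is modeled on the online facility location algorithm of \citet{M01}. Bounding regret by a fraction of itself is familiar from, e.g., \citet{ZS21}. The lower bounds use standard change-of-measure arguments \citep{ACFS02,LS20}.

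\section{Preliminaries}\label{sec:prelim}

Write $a_+=\max(a,0)$. Balls are closed, and each comes with a specified center and radius. Any ball of radius $1$ equals $\mP$. An \emph{$r$-packing} is a set whose points are at pairwise distance at least $r$. Note that $N_r\ge1$, because optimal pairs belong to $\mP_{\mu,r}$. Taking $\eps=1$ in \eqref{eq:phi} shows that $\Phi_N(T)\le T$. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and we do not try to optimize them.

\paragraph{Concentration.}
Let $z_1,z_2,\ldots\in[0,1]$ be random variables, let $u_k$ be the conditional mean of $z_k$ given the past, and let $M_k=\sum_{i\le k}(z_i-u_i)$. For all $\alpha,\beta>0$,
\begin{equation}\label{eq:line}
\Pr[\,\exists k:\ M_k\ge\alpha+\beta k\,]\le e^{-8\alpha\beta},
\end{equation}
and the same holds for $-M_k$. Indeed, $\exp(\lambda M_k-\lambda^2k/8)$ is a supermartingale by Hoeffding's lemma. Take $\lambda=8\beta$ and apply the maximal inequality for nonnegative supermartingales.

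\section{The auction zooming algorithm}\label{sec:alg}

\subsection{Provable guarantees}

\begin{theorem}\label{thm:main}
There is a randomized algorithm, given only $(\mP,\D)$ and $T$, such that for every problem instance that satisfies the anchored condition \eqref{eq:anch},
\[ R(T)\le O(\Phi_N(T)), \]
where $N=(N_r)$ are the zooming numbers of the instance. In particular, if $c>0$ and $d\ge0$ are such that $N_r\le c\,r^{-d}$ for all scales $r\le\frac12$, then
\begin{equation}\label{eq:dim}
R(T)\le O\big(c^{1/(d+2)}\;T^{(d+1)/(d+2)}\big).
\end{equation}
\end{theorem}

For $T\ge 2$ this implies \eqref{eq:old}: one may restrict \eqref{eq:old} to $\eps\ge1/T$ at the cost of a constant factor, and then $\log_2(2r/\eps)\le\log_2T$ for $r\le\frac12$.

To deduce \eqref{eq:dim} from the first bound, let $\theta=(c/T)^{1/(d+2)}$. If $\theta>1$, then $\Phi_N(T)\le T\le\theta T$. Otherwise take the scale $\eps\in[\theta,2\theta)$. Then
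\[ \Phi_N(T)\le 2\theta T+c\,\eps^{-d-1}\sum_{i\ge0}(i+1)2^{-i}\le 6\,\theta T. \]

\subsection{Description of the algorithm}

The algorithm runs in \emph{phases}, each labeled by a scale $\eps$. The first phase uses the smallest scale $\eps_0\ge1/T$. Each later phase doubles $\eps$ and starts from scratch. If the phase $\eps=1$ is reached, it plays arbitrary arms until the end. We now describe a phase with $\eps\le\frac12$.

The phase keeps a growing collection of \emph{active balls}, whose radii are scales in $[\eps,1]$. It begins with a single ball of radius $1$. A ball of radius $r$ has a confidence parameter and a \emph{credit}, given by
\[ L_r=\log_2\frac{2r}{\eps},\qquad w_r=\frac{528\,L_r}{r}. \]
Since $L_r\ge1$ and $L_{2r}=L_r+1$, we have
\begin{equation}\label{eq:w}
w_r\ge 2/r\qquad\text{and}\qquad w_{2r}\le w_r\le4\,w_{2r}.
\end{equation}
The \emph{domain} of an active ball consists of its points that lie in no active ball of smaller radius. The ball is \emph{relevant} in round $t$ if its domain contains a pair with context $x_t$. Each active ball also has a current \emph{bid}, defined below. Round $t$ follows three rules.

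\begin{itemize}
\item {\bf Stopping rule.} If the total credit of the active balls exceeds $68\,\eps T$, the phase \emph{overflows}. It ends at once, and round $t$ is passed to the next phase.
\item {\bf Selection rule.} Otherwise, let $B_t$ be a relevant ball with the highest bid. Denote its radius by $r_t$ and its bid by $I_t$. Play a pair $p_t=(x_t,y_t)$ from its domain, and report the payoff $\pi_t$ to $B_t$ only.
\item {\bf Activation rule.} If $r_t>\eps$, then with probability $r_t/w_{r_t/2}$ activate a new ball with center $p_t$ and radius $r_t/2$.
\end{itemize}

\noindent The activation probability is chosen so that a round with $r_t>\eps$ issues exactly $r_t$ units of credit in expectation.

\paragraph{The bids.}
Consider a ball of radius $r$. Whenever it is selected with bid $b$ and receives payoff $z$, it incurs \emph{debt} $b-z-4r$, which may be negative. The ball goes through \emph{stages} $j=0,1,\dots,J$. Let $\rho_j=2^jr/8$, and let $J$ be the index with $\rho_J=1$. Put
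\[ \ell=3L_r,\qquad m_j=\ell/\rho_j^2,\qquad c_j(k)=\rho_j\max\big(1,\ (m_j/k)^{2/3}\big). \]
In a stage $j<J$ the first bid is $1$. After the ball has received $k\ge1$ payoffs in this stage, with average $\nu_k$, its bid is
\begin{equation}\label{eq:bid}
\min\big(1,\ \ \nu_k+c_j(k)+2r-3(\rho_j-\rho_0)\big).
\end{equation}
The stage ends as soon as the total debt incurred during it exceeds $10\,\ell/\rho_j$. In stage $J$ the ball bids $0$ forever.

\paragraph{Discussion.}
In stage $0$ the bid is an upper confidence bound. A ball whose bids prove too high discards its data and starts again, with a larger discount on its bids and half the debt limit. The debt limits thus form a geometric series. A ball that contains an optimal pair rarely changes stage, and when it does, its bid is lowered only gradually. Discarding such a ball outright could cost a constant per round. That event would need polynomially small probability, which would bring back the factor $\log T$.

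\subsection{Analysis of the algorithm: proof of Theorem~\ref{thm:main}}\label{sec:analysis}

We analyze one ball, then one phase, and then the whole run.

\begin{lemma}\label{lem:bid}
Suppose a ball of radius $r$ receives payoffs $z_1,z_2,\ldots\in[0,1]$. Let $b_k$ be its bid just before it receives $z_k$.
\begin{itemize}
\item[(a)] (Solvency.) For every payoff sequence and every $n$, we have $\sum_{k\le n}(b_k-z_k-4r)\le w_r$.
\item[(b)] (Optimism.) Let $v\in[0,1]$. Suppose the payoffs are random and $\E[z_k\mid z_1,\dots,z_{k-1}]\in[v-2r,\,v+2r]$ for all $k$. Then $\E\sup_k(v-b_k)_+\le 2r\cdot4^{-L_r}$.
\end{itemize}
\end{lemma}

For part (b) we need two claims about a single stage $j<J$, under the hypothesis of that part. Condition on the payoffs received before the stage. Renumber all later payoffs, including those after the stage ends, as $z_1,z_2,\dots$. Define $u_k$ and $M_k$ as in Section~\ref{sec:prelim}, and let
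\[ Z_j=\sup_{k\ge1}\big(|M_k|/k-c_j(k)\big)_+,\qquad \delta=4^{-L_r}\le\tfrac14. \]
In the proofs of the two claims we drop the subscript $j$.

\begin{claim}\label{cl:conc}
$\Pr[Z_j>0]\le\delta$ and $\E Z_j\le\delta\rho_j$.
\end{claim}

\begin{proof}
For $i\ge0$ let $\alpha_i=\rho m\,2^{-i-2}$ and $\beta_i=\rho\,4^i/2$. For each $k\ge 1$ there is an $i$ with $k\,c(k)\ge2\alpha_i$ and $c(k)\ge2\beta_i$. Namely, take $i=0$ if $k>m$, and otherwise take the $i$ with $m8^{-i-1}<k\le m8^{-i}$. For this $i$ we have $k\,c(k)\ge\alpha_i+\beta_ik$. By \eqref{eq:line}, for every $s\ge0$,
\[ \Pr[Z>s]\le2\sum_{i\ge0}e^{-8\alpha_i(\beta_i+s)}=2\sum_{i\ge0}\exp\big(-\ell\,2^i-2^{1-i}\ell s/\rho\big). \]
Let $\Sigma=\sum_{i\ge0}2^ie^{-\ell2^i}$. Setting $s=0$ gives $\Pr[Z>0]\le2\Sigma$, and integrating over $s$ gives $\E Z\le\rho\Sigma/\ell$. Finally, since $\ell=3L_r\ge3$ and $e^3>16$,
\[ \Sigma\le\sum_{n\ge1}ne^{-\ell n}\le2e^{-\ell}\le2\cdot16^{-L_r}\le\delta/2.\qedhere \]
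\end{proof}

\begin{claim}\label{cl:stay}
If $Z_j=0$, then stage $j$ never ends.
\end{claim}

\begin{proof}
Let $\bar u_k=\frac1k\sum_{i\le k}u_i$. We first show that
\begin{equation}\label{eq:lag}
\sum_{k\le n}(\bar u_k-u_k)\le 4rn/e.
\end{equation}
The $u_k$ lie in an interval of length $4r$. After an affine change of variables, it suffices to prove the bound $n/e$ for $u_k\in[0,1]$. Let $U=\sum_{k\le n}u_k$; the case $U=0$ is trivial. Since $\bar u_k\le\min(1,U/k)$,
\[ \sum_{k\le n}\bar u_k\le\int_0^n\min(1,U/s)\,ds=U+U\ln(n/U)\le U+n/e. \]
This proves \eqref{eq:lag}. Next, $c(\cdot)$ is non-increasing and $\int_0^m(m/s)^{2/3}ds=3m$, so
\begin{equation}\label{eq:csum}
n\,c(n)\le\sum_{k\le n}c(k)\le\rho n+3\ell/\rho.
\end{equation}

Consider the debt of the stage after $n+1$ payoffs. For $n=0$ it is at most $1$, so let $n\ge1$. As $b_1=1$ and $z_{n+1}\ge0$, the debt is at most $1+\sum_{k\le n}(b_{k+1}-z_k-4r)$. If $Z=0$, then
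\[ b_{k+1}\le\bar u_k+2c(k)+2r-3(\rho-\rho_0)\qquad\text{and}\qquad\sum_{k\le n}z_k\ge\sum_{k\le n}u_k-n\,c(n). \]
By \eqref{eq:lag} and \eqref{eq:csum}, the debt is at most
\[ 1+9\ell/\rho+n\big(4r/e+3\rho_0-2r\big). \]
The last term is negative because $4/e+3/8<2$. Hence the debt never exceeds $10\,\ell/\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bid}]
(a) One payoff adds at most $1$ to the debt. So the debt of a stage $j<J$ is never more than $10\ell/\rho_j+1\le11\ell/\rho_j$. The debt of stage $J$ is never positive. The total is at most $22\,\ell/\rho_0=w_r$.

(b) In a stage $j<J$ we have $\nu_k\ge v-2r-c_j(k)-Z_j$. By \eqref{eq:bid} and $v\le 1$, every bid $b$ of this stage satisfies
\[ (v-b)_+\le Z_j+3(\rho_j-\rho_0). \]
This also holds in stage $J$ with $Z_J=0$, since $3(\rho_J-\rho_0)\ge1$. By Claims~\ref{cl:conc} and~\ref{cl:stay}, stage $j$ is reached with probability at most $\delta^j$. Given that it is reached, $Z_j$ has mean at most $\delta\rho_j$. Therefore
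\[ \E\sup_k(v-b_k)_+\le\sum_{j\ge0}\delta^{j+1}\rho_j+3\sum_{j\ge1}\delta^j\rho_j=\frac{7\delta\rho_0}{1-2\delta}\le2r\delta.\qedhere \]
\end{proof}

The rest of the proof uses the bids and credits only through Lemma~\ref{lem:bid}, inequality \eqref{eq:w}, and the fact that $w_r$ is non-increasing in $\eps$.

Fix a phase with $\eps\le\frac12$, and condition on everything that happened before it. Sums over $t$ range over the rounds of this phase. Whether round $t$ belongs to the phase is determined before $\pi_t$ is drawn. Let $R_\eps=\E\sum_t\Delta(p_t)$, and let $W$ be the total credit of the active balls at the end of the phase. Put
\[ Q_\eps=\sum_{\eps\le r\le1/2}N_r\,w_r. \]

\begin{claim}\label{cl:opt}
$\E\sum_t(\mu^*(x_t)-I_t)_+\le\eps T$.
\end{claim}

\begin{proof}
Fix $t\le T$. The pair $p^*=p^*(x_t)$ and the value $v=\mu^*(x_t)$ are not random. For each scale $r\in[\eps,1]$, let $A_r$ be the first ball of radius $r$ activated in this phase that contains $p^*$, if there is one. Let $V_r$ be the largest value of $(v-b)_+$ over all bids $b$ of $A_r$, and let $V_r=0$ if $A_r$ does not exist.

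Every point of $A_r$ is within distance $2r$ of $p^*$, so by \eqref{eq:anch} its mean payoff lies in $[v-2r,v+2r]$. Whether $A_r$ is selected in a given round is determined before the payoff of that round is drawn. Hence the sequence of payoffs reported to $A_r$, extended by the constant $v$ after its last term, satisfies the hypothesis of Lemma~\ref{lem:bid}(b). Thus $\E V_r\le2r\cdot4^{-L_r}=\eps^2/(2r)$.

Suppose round $t$ belongs to the phase, and let $r$ be the smallest radius of an active ball containing $p^*$ in this round. Then $A_r$ is active and has $p^*$ in its domain. So $A_r$ is relevant, and $I_t$ is at least its bid. It follows that $(v-I_t)_+\le\sum_{r\ge\eps}V_r$. The right-hand side has mean at most $\sum_{r\ge\eps}\eps^2/(2r)\le\eps$. Sum over $t$.
\end{proof}

Claim~\ref{cl:opt} is the only place where \eqref{eq:anch} is used. The central step is that regret and credit bound each other.

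\begin{lemma}\label{lem:two}
(a) $R_\eps\le5\,\eps T+5\,\E W$. \quad (b) $\E W\le w_1+Q_\eps+\frac16R_\eps$.
\end{lemma}

\begin{proof}
(a) Write
\[ \Delta(p_t)=(\mu^*(x_t)-I_t)+(I_t-\pi_t)+(\pi_t-\mu(p_t)). \]
Summed over the phase, the first term has mean at most $\eps T$ by Claim~\ref{cl:opt}, and the third has mean zero. Applying Lemma~\ref{lem:bid}(a) to each active ball gives $\sum_t(I_t-\pi_t)\le4\sum_tr_t+W$. A round with $r_t>\eps$ issues expected credit $r_t$, so $\E\sum_tr_t\le\eps T+\E W$. These bounds together give (a).

(b) Call round $t$ \emph{good} if $\Delta(p_t)\le6r_t$. A ball of radius $r$ that is activated in a good round has its center in $\mP_{\mu,r}$, because $r_t=2r$. The center of a new ball of radius $r$ lies in the domain of a ball of radius $2r$, and hence outside all earlier balls of radius $r$. So the centers of the balls of radius $r$ form an $r$-packing. It follows that good rounds activate at most $N_r$ balls of radius $r$, and issue total credit at most $Q_\eps$.

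In a round that is not good, the expected credit issued, given $B_t$ and $p_t$, is at most $r_t<\Delta(p_t)/6$. Since $\Delta\ge0$, such rounds issue at most $R_\eps/6$ in expectation. The initial ball accounts for the remaining term $w_1$.
\end{proof}

\begin{lemma}\label{lem:phase}
We have $R_\eps\le1705\,\eps T$. If $Q_\eps\le\eps T$, the phase overflows with probability at most $\frac14$.
\end{lemma}

\begin{proof}
Given our conditioning, either the phase is surely empty, in which case $R_\eps=0$, or it surely has a last round. Just before that round the total credit is at most $68\,\eps T$. By \eqref{eq:w}, a ball activated in that round has at most four times the credit of the selected ball. So $W\le340\,\eps T$, and Lemma~\ref{lem:two}(a) gives the first assertion.

By \eqref{eq:w} and $N_\eps\ge1$ we have $w_1\le w_\eps\le Q_\eps$. The variable $W$ is bounded, so we may substitute Lemma~\ref{lem:two}(a) into Lemma~\ref{lem:two}(b) and rearrange. This gives $\E W\le12\,Q_\eps+5\,\eps T$. If $Q_\eps\le\eps T$, then $\E W\le17\,\eps T$, and Markov's inequality gives $\Pr[W>68\,\eps T]\le\frac14$.
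\end{proof}

It remains to add up the phases. Put $Q_1=0$, and let $\eps^*$ be the smallest scale with $Q_{\eps^*}\le\eps^*T$. It exists and is at least $\eps_0$, since $Q_\eps\ge1$ for $\eps\le\frac12$. As $Q_\eps$ is non-increasing in $\eps$, all scales $\eps\ge\eps^*$ satisfy $Q_\eps\le\eps T$. By Lemma~\ref{lem:phase}, the phase $2^i\eps^*$ is therefore reached with probability at most $4^{-i}$. The bound $R_\eps\le1705\,\eps T$ holds trivially for $\eps=1$ as well. Hence
\[ R(T)\le1705\,T\Big(\sum_{\eps<\eps^*}\eps+\sum_{i\ge0}4^{-i}\,2^i\eps^*\Big)\le5115\,\eps^*T. \]
If $\eps\ge\eps^*$, then $\eps T\ge\eps^*T$. If $\eps<\eps^*$, then $Q_\eps\ge Q_{\eps^*/2}>\eps^*T/2$. We conclude that
\begin{equation}\label{eq:final}
R(T)\le O(1)\cdot\inf_\eps\,(\eps T+Q_\eps).
\end{equation}
The right-hand side is $O(\Phi_N(T))$, which proves Theorem~\ref{thm:main}.

\subsection{Improved regret bounds}

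\citet[Section 4.4]{S14} refines \eqref{eq:old} by discounting rarely visited regions, and regions in which all pairs are optimal. The price is a factor equal to the doubling constant of the space. Refinements of both kinds hold under \eqref{eq:anch}, with somewhat different definitions and without that factor.

For each scale $r$ fix any set $O_r\subset\{1,\dots,T\}$ of rounds to be treated as outliers. These sets are not given to the algorithm. Let
\[ \mP'_r=\{(x_t,y)\in\mP_{\mu,r}:\ t\notin O_r\}. \]
Let $N'_r$ be the largest size of an $r$-packing of $\mP'_r$, or $1$ if this set is empty. Let $N''_r$ be the largest size of an $r$-packing of those points of $\mP'_r$ that are within distance $4r$ of some pair with $\Delta>0$.

\begin{theorem}\label{thm:improved}
Assume \eqref{eq:anch} and $T\ge2$.
\begin{itemize}
\item[(a)] The algorithm of Theorem~\ref{thm:main} satisfies
\[ R(T)\le O(1)\cdot\inf_\eps\Big(\eps T+\sum_{\eps\le r\le1/2}\Big(r|O_r|+\frac{N'_r}{r}\log_2\frac{2r}{\eps}\Big)\Big). \]
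\item[(b)] If phase $\eps_0$ is run for all $T$ rounds, without the stopping rule, then
\[ R(T)\le O(\log T)+O(1)\sum_{\eps_0\le r\le1/2}\Big(r|O_r|+\frac{N''_r}{r}\log T\Big). \]
\end{itemize}
\end{theorem}

\begin{proof}
(a) In the proof of Lemma~\ref{lem:two}(b), the rounds in $O_r$ issue expected credit at most $2r|O_r|$ to balls of radius $r$. The other good rounds activate at most $N'_r$ such balls. So $Q_\eps$ may be replaced by $\sum_{\eps\le r\le1/2}(2r|O_r|+N'_rw_r)$. This quantity is non-increasing in $\eps$, and is at least $w_1$ for $\eps\le\frac12$. Thus \eqref{eq:final} follows as before.

(b) Call a ball \emph{impure} if it contains a pair with $\Delta>0$. Call round $t$ \emph{marked} if $p_t$ is within distance $2r_t$ of such a pair. Every round that selects or activates an impure ball is marked. Let $W'$ be $w_1$ plus the credit issued in marked rounds.

Regret arises only in rounds that select impure balls. Restricting the proof of Lemma~\ref{lem:two}(a) to these rounds gives $R(T)\le5\eps_0T+5\E W'$. Restricting the counting argument in part (a) above to marked rounds gives $\E W'\le w_1+Q''+R(T)/6$, where $Q''=\sum_{\eps_0\le r\le 1/2}(2r|O_r|+N''_rw_r)$. Hence $R(T)\le30(\eps_0T+w_1+Q'')$. Finally, $\eps_0T<2$ and $w_r=O(r^{-1}\log T)$.
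\end{proof}

\section{Lower bounds}\label{sec:lb}

We show that \eqref{eq:phi} has the right dependence on the zooming numbers, whether or not they grow polynomially. Unlike the lower bound in \citet{S14}, which is stated for a given product space, ours builds the space from the given numbers. It needs only one context.

\begin{theorem}\label{thm:lb}
Let $n=(n_r)_{r\le1/2}$ be any sequence of positive integers, and put $n_s=0$ for $s\ge1$. There are a compact similarity space and a family of instances on it, all satisfying \eqref{eq:lip}, such that for every $T$:
\begin{itemize}
\item[(a)] each instance has $N_r\le2+\sum_{j=0}^4n_{2^jr}$ for all $r\le\frac12$, and $\Phi_N(T)\le33\,\Phi_n(T)$;
\item[(b)] every algorithm has $R(T)\ge\Phi_n(T)/110$ on some instance.
\end{itemize}
\end{theorem}

For $c\ge1$ and $d\ge0$, take $n_r=\lfloor c\,r^{-d}\rfloor$. Then $N_r\le7c\,r^{-d}$ and $\Phi_n(T)\ge\frac12\min(T,\ c^{1/(d+2)}T^{(d+1)/(d+2)})$. So \eqref{eq:dim} is tight in $c$, $d$ and $T$ at once.

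The logarithm in \eqref{eq:phi} cannot be deleted. If $n_{1/2}=\lceil\sqrt T\rceil$ and $n_r=1$ for $r<\frac12$, then $\Phi_n(T)=\Theta(\sqrt T\log T)$. The same expression without the logarithm is $O(\sqrt T)$.

\paragraph{The lower-bounding construction.}
The arms are a point $y_0$ and disjoint groups $G_r$ of size $n_r$, one for each scale $r\le\frac12$. Let $h(y_0)=0$, and $h(y)=r$ for $y\in G_r$. For distinct arms put $\D(y,y')=\max(h(y),h(y'))$. This is a compact ultrametric space.

Payoffs are $0$ or $1$. The base instance has means $\mu_0(y)=\frac12-\frac12h(y)$. For each arm $z\ne y_0$ there is one more instance $\mu_z$, which agrees with $\mu_0$ except that $\mu_z(z)=\frac12+\frac12h(z)$. In each instance the means of distinct arms $y,y'$ differ by at most $\frac12(h(y)+h(y'))\le\D(y,y')$, so \eqref{eq:lip} holds.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(a) Apart from the raised arm $z$, if there is one, each arm has $\Delta(y)\ge h(y)/2$. Such an arm belongs to $\mP_{\mu,r}$ only if $h(y)\le24r$, that is, $h(y)\le16r$. An $r$-packing contains at most one arm with $h(y)<r$. This gives the bound on $N_r$.

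Consequently $N_r\le3n_r+n_{2r}+n_{4r}+n_{8r}+n_{16r}$. The weights $\omega_r=r^{-1}\log_2(2r/\eps)$ satisfy $\omega_r\le2^j\omega_{2^jr}$. Therefore $\sum_rN_r\omega_r\le(3+2+4+8+16)\sum_rn_r\omega_r$.

(b) Fix an algorithm, and let $R$ be the supremum of its regret over the family. Fix $z\in G_r$, and let $\tau_z$ be the expected number of plays of $z$ under $\mu_0$. Let $A$ be the event that $z$ is played at least $T/2$ times. The total gap $\sum_t\Delta(p_t)$ is at least $rT/4$ on $A$ under $\mu_0$, and at least $rT/4$ on the complement of $A$ under $\mu_z$. By \eqref{eq:bh} in the Appendix,
\[ 2R\ge\frac{rT}{8}\,e^{-6r^2\tau_z}. \]
So $R>0$ and $\tau_z\ge\frac{1}{6r^2}\ln\frac{rT}{16R}$.

Let $\theta=16eR/T$. If $\theta>1$, then $\Phi_n(T)\le T<16eR$. Otherwise take the scale $\eps\in[\theta,2\theta)$. For $r\ge\eps$ we have $\ln\frac{rT}{16R}\ge\ln\frac{2r}{\eps}$. The regret under $\mu_0$ then shows that
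\[ R\ge\sum_{\eps\le r\le1/2}\ \sum_{z\in G_r}\frac r2\,\tau_z\ge\frac{\ln2}{12}\sum_{\eps\le r\le1/2}\frac{n_r}{r}\log_2\frac{2r}{\eps}. \]
In both cases $\Phi_n(T)\le(32e+12/\ln2)\,R<105\,R$, and (b) follows.
\end{proof}

\section{Applications}\label{sec:apps}

\paragraph{Discontinuous payoffs.}
Let $\mP=[0,1]^2$ with $\D=\min(1,|x-x'|+|y-y'|)$. Let
\[ \mu(x,y)=1-g(x,y)\,|y-f(x)|, \]
where $f:[0,1]\to[0,1]$ is an unknown $1$-Lipschitz function and $g:[0,1]^2\to[\frac12,1]$ is unknown and arbitrary. Condition \eqref{eq:anch} holds because $|y'-f(x')|\le|y'-f(x)|+|x-x'|$. The set $\mP_{\mu,r}$ lies in the strip $|y-f(x)|\le24r$, so $N_r=O(1/r)$. Theorem~\ref{thm:main} gives regret $O(T^{2/3})$. The bound \eqref{eq:old} does not apply here, since $\mu$ may be discontinuous at every point off the graph of $f$.

\paragraph{Slowly changing payoffs.}
Following \citet[Section 6.1]{S14}, consider $k$ arms whose means change by at most $\sigma$ per round. Take $x_t=t$ and $\D=\min(1,\sigma|t-t'|+\mathbf 1_{y\ne y'})$. Then $N_r\le k(1+\sigma T/r)$, so the sum in \eqref{eq:phi} is at most $4k/\eps+4k\sigma T/\eps^2$. This gives $R(T)=O(\sqrt{kT}+(k\sigma)^{1/3}T)$, without the logarithm in the corresponding corollary of that paper. The same rate can be had by restarting MOSS periodically; here it follows from the general bound.

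\section{Contextual bandits with a one-sided condition}\label{sec:one}

Consider keeping only half of \eqref{eq:anch}:
\begin{equation}\label{eq:one}
\mu(p)\ge\mu^*(x)-\D(p,p^*(x))\qquad\text{for all }p\in\mP,\ x\in X.
\end{equation}
A \emph{product space} has $\mP=X\times Y$ and $\D=\min(1,\D_X+\D_Y)$, for metrics $\D_X$ on $X$ and $\D_Y$ on $Y$.

\subsection{Our results}

\begin{theorem}\label{thm:one}
Consider instances that satisfy \eqref{eq:one}.
\begin{itemize}
\item[(a)] In a product space, \eqref{eq:one} implies \eqref{eq:anch}, so Theorem~\ref{thm:main} applies.
\item[(b)] In every similarity space, auction zooming with different bids and credits achieves
\[ R(T)\le O(1)\cdot\inf_\eps\Big(\eps T+\sum_{\eps\le r\le1/2}\frac{N_r}{r^2}\log_2\frac{2r}{\eps}\Big). \]
If $N_r\le c\,r^{-d}$, this is $O(c^{1/(d+3)}\,T^{(d+2)/(d+3)})$.
\item[(c)] Let $m\ge4$ be an integer and $T=m^4$. There is a similarity space in which every instance has $N_r\le2m$ for all $r$, and every algorithm has $R(T)\ge T^{3/4}/16$ on some instance.
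\end{itemize}
\end{theorem}

In part (c) we have $\Phi_N(T)=O(\sqrt{mT})=O(T^{5/8})$. Thus Theorem~\ref{thm:main} fails by a polynomial factor if \eqref{eq:anch} is replaced by \eqref{eq:one}. On the same instances part (b) gives $O(T^{3/4})$, which is tight.

\subsection{Analysis: proof of Theorem~\ref{thm:one}}

\paragraph{Part (a).}
Fix $x\in X$ and $p=(x',y')$. Apply \eqref{eq:one} to the context $x'$ and the pair $(x,y^*(x'))$:
\[ \mu^*(x)\ge\mu(x,y^*(x'))\ge\mu^*(x')-\min(1,\D_X(x,x'))\ge\mu(p)-\D(p,p^*(x)). \]
This is the other half of \eqref{eq:anch}.

\paragraph{Part (b).}
A ball of radius $r$ now has credit $w_r=2L_r/r^2$, which satisfies \eqref{eq:w} and is non-increasing in $\eps$. In stage $j=0,1,\dots,1/r$ the ball bids the constant $1-jr$. Debt is defined as before, and a stage ends as soon as its debt exceeds $L_r/r$. The last stage has bid $0$, so its debt is never positive. The total debt is thus at most $(L_r/r+1)/r\le w_r$, which is Lemma~\ref{lem:bid}(a).

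We claim that Lemma~\ref{lem:bid}(b) now holds whenever the conditional means are at least $v-2r$. In a stage with bid at most $v+r$, the debt after $k$ payoffs is at most $-M_k-rk$. By \eqref{eq:line}, such a stage ends with probability at most $q=e^{-8L_r}$. Let $j_0$ be the last stage whose bid is at least $v$; this bid is less than $v+r$. Stage $j_0+i$ is reached with probability at most $q^i$, and its bid is at least $v-ir$. Hence
\[ \E\sup_k(v-b_k)_+\le r\sum_{i\ge1}q^i\le2r\cdot4^{-L_r}, \]
as claimed. So Claim~\ref{cl:opt} holds under \eqref{eq:one}, and the rest of Section~\ref{sec:analysis} gives \eqref{eq:final} with the new credits. The bound in terms of $c$ and $d$ follows in the same way as \eqref{eq:dim}, with $d+1$ in place of $d$.

\paragraph{Part (c).}
There are $2m$ arms. A context is a nonempty set $S$ of arms, and the pair $(S,a)$ is feasible if $a\in S$. Let $\D((S,a),(S',a'))=\mathbf 1_{a\ne a'}$. Every $r$-packing has at most $2m$ points.

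Let $\gamma=1/(4m)$ and $v_j=\frac12-j\gamma$ for $0\le j\le m$, so that $v_j\in[\frac14,\frac12]$. Draw a uniformly random sequence of distinct arms $a_1,\dots,a_m$. Let $S_j$ be the set of all arms other than $a_1,\dots,a_{j-1}$. Time is divided into $m$ blocks of $m^3$ rounds, and the context in block $j$ is $S_j$. Define $g(a_j)=v_{j-1}$, and $g(a)=v_m$ for the remaining arms. Payoffs are $0$ or $1$, with means
\[ \mu(S_j,a)=\max(g(a),v_j),\qquad \mu(S,a)=g(a)\ \text{ for }S\notin\{S_1,\dots,S_m\}. \]
In context $S_j$, arm $a_j$ has mean $v_j+\gamma=g(a_j)$, and every other feasible arm has mean $v_j$. So every optimal pair $(S,a)$ has mean exactly $g(a)$, while every pair with arm $a$ has mean at least $g(a)$. This proves \eqref{eq:one} for pairs with the same arm. For different arms it is trivial.

Fix $j$, and condition on $a_1,\dots,a_{j-1}$ and on the history before block $j$. That history depends on the instance only through $a_1,\dots,a_{j-1}$. Hence $a_j$ is uniform on $S_j$, a set of at least $m$ arms. Let $\tau_a$ be the expected number of plays of arm $a$ in block $j$ if all arms had mean $v_j$; then $\sum_a\tau_a=m^3$. By \eqref{eq:pinsker}, given $a_j=a$, the expected fraction of the block spent on $a$ is at most $\tau_a/m^3+\sqrt{3\gamma^2\tau_a}$. By concavity, the average of this over $a\in S_j$ is at most
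\[ \frac1m+\sqrt{3\gamma^2m^2}\le\frac14+\frac{\sqrt3}{4}<\frac34. \]
Each block therefore contributes at least $\gamma m^3/4$ to the expected regret. The total is at least $m^3/16=T^{3/4}/16$ on average over $a_1,\dots,a_m$, and so also for some fixed choice of them. \qed

\section{Conclusions}

The regret that can be guaranteed in terms of the zooming numbers is $\Phi_N(T)$, up to an absolute constant. One algorithm attains it in every similarity space, using the Lipschitz inequality only at optimal pairs. This closes the logarithmic gap in the main theorem of \citet{S14} and answers the first open question of that paper.

Several questions remain. Our guarantees hold in expectation and for contexts fixed in advance; Claim~\ref{cl:opt} uses the latter assumption, and we do not know the exact rate for adaptively chosen contexts. Under the one-sided condition, we have shown that Theorem~\ref{thm:one}(b) is tight for one family of instances, but not for every $c$ and $d$. Finally, it would be useful to have a single algorithm that attains $\Phi_N(T)$ and also benefits from large sets of optimal pairs, as in Theorem~\ref{thm:improved}(b) and \citet{PP26}.

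\appendix
\section{Facts about KL-divergence}

The lower bounds use the following standard facts \citep[Chapters 14 and 15]{LS20}. Run an algorithm for a fixed number of rounds on two bandit instances with payoffs in $\{0,1\}$. Suppose the instances differ in one arm only, whose two means lie in $[\frac14,\frac34]$ and differ by $\gamma$. Let $P$ and $P'$ be the two laws of the history, and let $\tau$ be the expected number of plays of that arm under $P$.

The KL-divergence between Bernoulli distributions with means $a$ and $b$ is at most $(a-b)^2/(b(1-b))$. By the chain rule, $\mathrm{KL}(P\,\|\,P')\le6\gamma^2\tau$. The Bretagnolle--Huber inequality then gives, for every event $A$,
\begin{equation}\label{eq:bh}
P(A)+P'(A^c)\ge\tfrac12\,e^{-6\gamma^2\tau}.
\end{equation}
Pinsker's inequality gives, for every function $F$ of the history with values in $[0,1]$,
\begin{equation}\label{eq:pinsker}
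\E_{P'}F\le\E_PF+\sqrt{3\gamma^2\tau}.
\end{equation}

\end{document}
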